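\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hl}{\widehat{\ell}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
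\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{All Lower Order Terms in Szeg\H{o} Theorems on Zoll Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute every term in the Szeg\H{o} asymptotics of $\det P_nBP_n$, where $B$ is a zeroth order pseudodifferential operator (PsDO) on a Zoll manifold of dimension $d$. Previously three terms had been computed, for $B$ close to the identity. We assume neither smallness nor positivity: for $d\geq2$ the result holds for all elliptic $B$, and for $d=1$ under a winding number condition which is shown to be necessary. The coefficients are Guillemin--Wodzicki residues built from the Taylor coefficients of a Toda flow. The third term is a single integral, cubic in the logarithm of the symbol.

As a corollary we obtain a formula for the Szeg\H{o}--regularized determinant in every dimension. We also find all terms in the asymptotics of $\tr f(P_nBP_n)$. For self-adjoint $B$ we show that the three-term formula holds whenever $f^{(4)}$ is bounded, which answers a question of D.~Gioev.
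\end{abstract}

\maketitle

\section{Introduction and main results}

This work is motivated by the problem of evaluating the Szeg\H{o}--regularized determinant of a zeroth order pseudodifferential operator (PsDO) $B$ on a Zoll manifold of dimension $d$. That determinant is defined through the constant term in an expansion which starts at order $n^d$. To find it for all $d$ one therefore needs terms of arbitrarily high order.

We compute all the terms, under the weakest possible hypothesis on an elliptic $B$ (Theorem~\ref{thm_main}). The third term has a short closed form (Theorem~\ref{thm_three}), and the logarithm can be replaced by other functions, including non-analytic ones (Theorem~\ref{thm_f}). The regularized determinant is evaluated in Section~\ref{sec_det}. Section~\ref{sec_toda} contains the factorization on which the main theorem rests, and Section~\ref{sec_f} the proof of Theorem~\ref{thm_f}.

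By a {\em Zoll manifold} we mean a closed connected Riemannian manifold $M$ all of whose unit speed geodesics have least period $2\pi$. The Strong Szeg\H{o} Limit Theorem (SSLT) \cite{Sz} was extended from the circle to $\Sph^2$ and $\Sph^3$ by K.~Okikiolu \cite{O}, and to Zoll manifolds by V.~Guillemin and K.~Okikiolu \cite{GO1,GO2}. For $B$ close to $I$, the latter authors proved that a full expansion exists and found its second term. A two-term formula for general functions is due to A.~Laptev, D.~Robert and Yu.~Safarov \cite{LRS}. The work closest to ours is that of D.~Gioev \cite{G1,G2}, who expressed the third term as an infinite series of multiple integrals by means of the Bohnenblust--Spitzer theorem. Later L.~Friedlander and V.~Guillemin \cite{FG} showed, again for $B$ close to $I$, that the logarithms of the Szeg\H{o}-- and zeta--regularized determinants differ by a local quantity. They did not evaluate it.

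The combinatorial method of \cite{GO2,G2} expands in powers of $I-B$. We instead factor $B$ into block triangular operators and expand in commutators. Each commutator lowers the order of a PsDO, so every coefficient comes from finitely many terms and no smallness is needed. The use of triangular factorization for the SSLT is classical, see \cite{BH}. It has been combined with the Baker--Campbell--Hausdorff formula for Toeplitz matrices in \cite{BD}, and for scalar matrices with slowly varying diagonals by M.~Fagotti and V.~Mari\'c \cite{FM}, who assume that the factorization exists. The underlying algebra is related to the noncommutative Spitzer identity \cite{EGK}. We organize it through the link between factorization and the Toda flow, for which see W.~Symes \cite{Sy}.

We now fix the notation, which is close to that of \cite{G1}. Let $\Psi^m=\Psi^m(M)$ be the Fr\'echet space of classical scalar PsDO's of order $m$. We write $\sigma_m$ and $\sub$ for the principal and subprincipal symbols, and $\{f,g\}=f_\xi\cdot g_x-f_x\cdot g_\xi$. By \cite{DG,CdV} there are $\alpha\in\R$ and $A_{-1}\in\Psi^{-1}$ commuting with the Laplacian such that
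$$
A:=\sqrt{-\Delta}-\frac\alpha4-A_{-1}
$$
is self-adjoint with spectrum in $\N=\{1,2,\dots\}$. Let $\pi_k$ be the projection on $\ker(A-k)$, $k\in\Z$, and put $P_n:=\pi_1+\cdots+\pi_n$, $Q_n:=I-P_n$. The operator $P_nBP_n$ acts on the range of $P_n$. On $\Sph^1$ we take $Ae^{ikx}=\max(1,|k|)e^{ikx}$.

Let $\Theta^t$ be the geodesic flow, and $dxd\xi$ the Liouville measure on $S^*M$ divided by $(2\pi)^d$. Functions on $S^*M$ are extended homogeneously with degree $0$. For such a function set
$$
\widehat g_k:=\int_0^{2\pi}e^{-ikt}\,g\circ\Theta^t\,\frac{dt}{2\pi},\qquad
\widetilde g:=-i\sum_{k\in\Z}\sgn(k)\,\widehat g_k,\qquad
|D|g:=\sum_{k\in\Z}|k|\,\widehat g_k .
$$
Thus $\widetilde g$ is the conjugate function of $g$ along the geodesics. Finally, $b_0:=\sigma_0(B)$ and $b_{\rm sub}:=\sub(B)$. We begin with the three-term form of our result.

\begin{theorem}\label{thm_three}
Let $M$ be a Zoll manifold of dimension $d\in\N$. Assume that the spectrum of $B\in\Psi^0$ does not meet $(-\infty,0]$, and put $\ell:=\log b_0$. Then, with the principal branch of the logarithm, as $n\to\infty$,
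$$
\tr\log P_nBP_n=\tr P_n\log B+n^{d-1}E_1(B)+n^{d-2}E_2(B)+O(n^{d-3}),
$$
where
\begin{align}
E_1(B)&=\frac14\int_{S^*M}\ell\,|D|\ell\,dxd\xi,\label{eq_E1}\\
E_2(B)&=\int_{S^*M}\Big(\frac{(d-1)(\alpha+2)}{16}\,\ell+\frac12\,\frac{b_{\rm sub}}{b_0}
+\frac1{12}\{\ell,\widetilde\ell\,\}\Big)\,|D|\ell\,dxd\xi.\label{eq_E2}
\end{align}
\end{theorem}

\begin{remark}
For $d=1$ formula \eqref{eq_E2} reads $E_2=\frac12\int\sum_{k\in\Z}|k|\,\hl_k\,\widehat{(b_{\rm sub}/b_0)}_{-k}\,dxd\xi$. In \cite[Theorem~1.1]{G1} the sum is printed over $k\geq1$ only. The negative $k$ are needed. Indeed, for $L=2\cos x\,(I+A^{-1})$ the coefficient of $\epsilon^2$ in $\log\det P_ne^{\epsilon L}P_n$ is
$$
\frac12\tr(P_nLQ_nL)=\Big(1+\frac1n\Big)\Big(1+\frac1{n+1}\Big)=1+\frac2n .
$$
This agrees with \eqref{eq_E2}, whereas the one-sided sum gives $1+\frac1n$.
\end{remark}

The only hypothesis of the main theorem is
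\begin{equation}\label{eq_H}
b_0=e^{\ell}\quad\text{for some complex valued }\ell\in C^\infty(S^*M).
\end{equation}
For $d\geq2$ this is just ellipticity. In particular it holds for every $B\in\Psi^0$ which is invertible on $L^2(M)$. For $d=1$ it also requires that the two winding numbers of $b_0$ vanish. Under \eqref{eq_H} there is $L\in\Psi^0$ such that $\sigma_0(L)=\ell$ and $B-e^L$ is smoothing. We call $L$ a {\em logarithm} of $B$. These assertions are proved in Lemma~\ref{lem_log}.

For $G\in\Psi^m$ put $G^t:=e^{itA}Ge^{-itA}$ and
$$
G_k:=\int_0^{2\pi}e^{-ikt}G^t\,\frac{dt}{2\pi}=\sum_j\pi_{j+k}G\pi_j,\qquad G_+:=\sum_{k\geq1}G_k .
$$
By Egorov's theorem $G\mapsto G^t$ is a smooth action of the circle on $\Psi^m$. Hence $G_k$ decreases rapidly in $\Psi^m$, uniformly for $G$ in bounded sets, and $G\mapsto G_+$ is continuous on $\Psi^m$. On $S^*M$ the principal symbol of $G_k$ is the $k$th Fourier coefficient of that of $G$. The same is true of the subprincipal symbol, because $\sub(A)=-\alpha/4$ is constant (see \cite[Section~1]{G1}). Define
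\begin{equation}\label{eq_rec}
L^{(0)}:=L,\qquad L^{(m+1)}:=\frac1{m+1}\sum_{p+q=m}\big[L^{(p)},L^{(q)}_+\big],
\end{equation}
where, as everywhere below, $p,q\geq0$. Then $L^{(m)}\in\Psi^{-m}$, and $\sum t^mL^{(m)}$ is the formal solution of the Toda equation $\dot\Lambda=[\Lambda,\Lambda_+]$ with $\Lambda(0)=L$. The Guillemin--Wodzicki residue is normalized by $\Res G:=\int_{S^*M}\sigma_{-d}(G)\,dxd\xi$, where $\sigma_{-d}(G)$ is the component of degree $-d$ of the symbol.

\begin{theorem}\label{thm_main}
Let $M$ be a Zoll manifold of dimension $d\in\N$. Let $B\in\Psi^0$ satisfy \eqref{eq_H}, and let $L$ be a logarithm of $B$. Then for every integer $N\geq d$, as $n\to\infty$,
\begin{equation}\label{eq_main}
\det P_nBP_n=\exp\Big(\tr P_nL+\sum_{j=1}^Nn^{d-j}E_j(B)\Big)\Big(\det(Be^{-L})+O(n^{d-N-1})\Big),
\end{equation}
where $\det(Be^{-L})$ is the Fredholm determinant and
\begin{equation}\label{eq_Ej}
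E_j(B):=\sum_{p+q<j}\frac1{(p+q+1)(p+q+2)}\sum_{k=1}^\infty\sum_{\nu=0}^{k-1}
\Res\Big((A+\nu)^{j-d-1}L^{(p)}_{-k}L^{(q)}_k\Big).
\end{equation}
The remainder is uniform for $L$ bounded in $\Psi^0$ and $B-e^L$ bounded in $\Psi^{-\infty}$. The numbers $E_j(B)$ do not depend on the choice of $L$, and the first two are given by \eqref{eq_E1}, \eqref{eq_E2}. If $B$ is invertible, then $\det(Be^{-L})\neq0$ and the inverses $(P_nBP_n)^{-1}$ are uniformly bounded for large $n$.
\end{theorem}

\begin{remark}
By \eqref{eq_Ej}, $E_j(B)$ is a polynomial of degree at most $j+1$ in $L$. It depends only on the first $j$ homogeneous components of the symbol. Thus the quadratic form in the SSLT is the first member of a sequence of polynomials.
\end{remark}

\begin{remark}
The only elliptic operators not covered are those on $\Sph^1$ with a nonzero winding number. For them both the expansion and the bound on the inverses fail, see Proposition~\ref{prop_wind}.
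\end{remark}

We turn to general functions, that is, to the difference
$$
\cE_n[f]:=\tr f(P_nBP_n)-\tr P_nf(B).
$$
Let $\Omega$ be the open set of $z\in\C$ for which $z-B$ is invertible and satisfies \eqref{eq_H}, and let $\Sigma(B):=\C\setminus\Omega$. This compact set equals $\spec B$ if $d\geq2$ or if $B$ is self-adjoint. For $f$ analytic near $\Sigma(B)$ put
$$
\Upsilon_j[f]:=-\frac1{2\pi i}\oint f'(z)\,E_j(z-B)\,dz,
$$
the integral being taken over a cycle surrounding $\Sigma(B)$ in the domain of $f$.

\begin{theorem}\label{thm_f}
Let $M$ be a Zoll manifold of dimension $d\in\N$, and let $B\in\Psi^0$, $N\in\N$.

{\rm(i)} Every neighborhood of $\Sigma(B)$ contains $\spec P_nBP_n$ for large $n$. If $f$ is analytic near $\Sigma(B)$, then
\begin{equation}\label{eq_f}
\cE_n[f]=\sum_{j=1}^Nn^{d-j}\,\Upsilon_j[f]+O(n^{d-N-1}),\qquad n\to\infty.
\end{equation}

{\rm(ii)} Let $B$ be self-adjoint and $s>2N-\frac12$. Then $\Upsilon_1,\dots,\Upsilon_N$ extend continuously from entire functions to the Sobolev space $H^s_{\rm loc}(\R)$. For $f$ in this space \eqref{eq_f} holds if $s>2N+\frac32$. If $s<2N+\frac32$, it holds with the remainder $O(n^{d-s/2-1/4})=o(n^{d-N})$.
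\end{theorem}

\begin{remark}
It is asked in \cite[Section~1.1]{G2} whether $f^{(4)}\in L^\infty$ suffices for the three-term formula, as $f''\in L^\infty$ does for the two-term formula \cite{LRS}. Part (ii) with $N=2$, $s=4$ shows that it does, with the remainder $O(n^{d-9/4})$. In fact any $s>7/2$ suffices. We do not know whether the exponents in (ii) are optimal.
\end{remark}

The proofs use three lemmas. The first is due to Y.~Colin de Verdi\`ere \cite{CdV}, see also \cite[Appendix]{GO2}. Put $R_l(G):=\Res(A^{l-d}G)$.

\begin{lemma}\label{lem_CdV}
For $G\in\Psi^0$ and $N\geq0$,
$$
\tr(\pi_kG)=\sum_{0\leq l<N}k^{d-1-l}R_l(G)+O(k^{d-1-N}),\qquad k\in\N.
$$
\end{lemma}

By the Banach--Steinhaus theorem the implied constant is bounded by a seminorm of $G$. Taking $G=I$ shows that the rank of $\pi_k$ is $O(k^{d-1})$. We also use the standard facts that $\Psi^0$ is closed under the holomorphic functional calculus and that its $L^2$-invertible elements are elliptic.

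\begin{lemma}\label{lem_log}
If $d\geq2$, every elliptic $B\in\Psi^0$ satisfies \eqref{eq_H}. For any $d$ and any $\ell$ as in \eqref{eq_H}, there is a logarithm of $B$ with principal symbol $\ell$. It is unique modulo $\Psi^{-\infty}$.
\end{lemma}

\begin{proof}
Let $d\geq2$. The closed geodesics of length $2\pi$ issuing from a point $x$ form a connected family, so they define a single element of the fundamental group. Reversing the direction shows that this element is its own inverse. In the universal cover all geodesics issuing from a lift of $x$ are therefore $4\pi$-periodic, and the cover is compact. For $d\geq3$ the fundamental groups of $S^*M$ and $M$ coincide. For $d=2$ the cover is a sphere, and $S^*M$ is finitely covered by $SO(3)$. In both cases $S^*M$ has a finite fundamental group, so every nonvanishing smooth function on it has a smooth logarithm.

Next, let $\sigma_0(L)=\ell$ and $X\in\Psi^{-k}$, $k\geq1$. Then
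$$
e^{L+X}-e^L=\int_0^1e^{t(L+X)}Xe^{(1-t)L}\,dt
$$
lies in $\Psi^{-k}$ and has principal symbol $e^\ell\sigma_{-k}(X)$. So the equation $e^L=B$ can be solved uniquely, order by order, and we take an asymptotic sum.
\end{proof}

For $X,Y\in\Psi^0$ define
$$
\omega_n(X,Y):=\tr(P_nXQ_nY),\qquad
\omega^{(j)}(X,Y):=\sum_{k=1}^\infty\sum_{\nu=0}^{k-1}\Res\big((A+\nu)^{j-d-1}X_{-k}Y_k\big).
$$

\begin{lemma}\label{lem_omega}
We have $\tr P_n[X,Y_+]=\omega_n(X,Y)$. For every $N$, uniformly for $X,Y$ bounded in $\Psi^0$,
$$
\omega_n(X,Y)=\sum_{j=1}^Nn^{d-j}\omega^{(j)}(X,Y)+O(n^{d-N-1}).
$$
If $X\in\Psi^{-p}$ and $Y\in\Psi^{-q}$, then $\omega^{(j)}(X,Y)=0$ for $j\leq p+q$.
\end{lemma}

\begin{proof}
Insert $I=P_n+Q_n$ between the factors in the commutator. The two terms with $P_n$ cancel under the trace. Since $P_nY_+Q_n=0$ and $Q_nY_+P_n=Q_nYP_n$, the first assertion follows. Next,
$$
\omega_n(X,Y)=\sum_{m\leq n<m'}\tr(\pi_mX\pi_{m'}Y)=\sum_{k=1}^\infty\sum_{\nu=0}^{k-1}\tr(\pi_{n-\nu}X_{-k}Y_k).
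$$
The operators $G=X_{-k}Y_k$ decrease rapidly in $\Psi^0$. So the terms with $k>n/2$ contribute $O(n^{-\infty})$, both here and in $\omega^{(j)}$. For $k\leq n/2$ apply Lemma~\ref{lem_CdV} and expand the powers of $n-\nu$. The remainders are summable in $k$ and $\nu$. The coefficient of $n^{d-j}$ in $\tr(\pi_{n-\nu}G)$ is
$$
\sum_{l+r=j-1}\binom{d-1-l}{r}(-\nu)^rR_l(G)=\sum_{r=0}^{j-1}\binom{j-d-1}{r}\nu^r\Res(A^{j-d-1-r}G),
$$
which equals $\Res((A+\nu)^{j-d-1}G)$. The last assertion holds because the residue vanishes on operators of order less than $-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_rec} and Lemma~\ref{lem_omega},
$$
\sum_{m=1}^N\frac{\tr P_nL^{(m)}}{m+1}=\sum_{p+q<N}\frac{\omega_n(L^{(p)},L^{(q)})}{(p+q+1)(p+q+2)}
=\sum_{j=1}^Nn^{d-j}E_j(B)+O(n^{d-N-1}).
$$
Thus \eqref{eq_main}, its uniformity, and the assertion about invertible $B$ follow from Theorem~\ref{thm_toda} below.

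By Lemma~\ref{lem_log}, two logarithms of $B$ differ modulo $\Psi^{-\infty}$ by a constant or, for $d=1$, by a combination of the projections on positive and negative frequencies. Such an operator commutes with $A$ and is central modulo $\Psi^{-\infty}$. Hence it does not affect $L^{(p)}_k$, $k\neq0$, modulo $\Psi^{-\infty}$. So $E_j(B)$ is well defined, and for the same reason $E_j(cB)=E_j(B)$ for $c\neq0$.

It remains to compute $E_1$ and $E_2$. All integrals below are over $S^*M$. Clearly $E_1=\frac12\sum_{k\geq1}k\int\hl_{-k}\hl_k$, which is \eqref{eq_E1}. Let $a:=\sigma_1(A)$, and let $f,g$ be homogeneous of degree $0$. As $\Res$ vanishes on commutators, $\int\{a^{1-d}f,g\}=0$, that is,
\begin{equation}\label{eq_parts}
\int\{f,g\}=(d-1)\int f\,\{a,g\}.
\end{equation}
Note that $\{a,\widehat g_k\}=ik\widehat g_k$. For $G\in\Psi^{1-d}$ we have $\Res G=\int\sub(G)$, because a $\xi$-derivative of a function homogeneous of degree $1-d$ has zero integral over a cosphere. Put $h:=\sub(L)=b_{\rm sub}/b_0$. On $S^*M$,
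\begin{gather*}
\sub\big((A+\nu)^{1-d}\big)=(d-1)\Big(\frac\alpha4-\nu\Big),\\
\sub(L_{-k}L_k)=\hl_{-k}\widehat h_k+\hl_k\widehat h_{-k}+\frac1{2i}\{\hl_{-k},\hl_k\}.
\end{gather*}
Using $\{a,\hl_{-k}\hl_k\}=0$ and \eqref{eq_parts}, we obtain
$$
\Res\big((A+\nu)^{1-d}L_{-k}L_k\big)=\int\Big[\hl_{-k}\widehat h_k+\hl_k\widehat h_{-k}
+(d-1)\Big(\frac k2-\nu+\frac\alpha4\Big)\hl_{-k}\hl_k\Big].
$$
Since $\sum_{\nu=0}^{k-1}(k/2-\nu)=k/2$, the term $p=q=0$ of \eqref{eq_Ej} gives the first two terms of \eqref{eq_E2}. The two terms with $p+q=1$ add up to $\frac16\int\sigma_{-1}(L^{(1)})\,|D|\ell$. Now $\sigma_0(L_+)=\frac12(\ell-\hl_0+i\widetilde\ell\,)$, so that
$$
\sigma_{-1}(L^{(1)})=\frac1i\{\ell,\sigma_0(L_+)\}=\frac12\{\ell,\widetilde\ell\,\}+\frac i2\{\ell,\hl_0\}.
$$
Finally, $\int\{\ell,\hl_0\}|D|\ell=\sum_{k\geq1}k\int\{\hl_k\hl_{-k},\hl_0\}=0$ by \eqref{eq_parts}. This proves \eqref{eq_E2}.
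\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}]
The ray $(-\infty,0]$ lies in $\Omega$, since the homotopy class of $z-b_0$ is constant along it and trivial for large $|z|$. So Theorem~\ref{thm_f}(i) applies to $f=\log$. Its proof shows that $E_j(z-B)$ is analytic in $\Omega$. Moreover $E_j(z-B)=E_j(I-B/z)\to0$ as $z\to\infty$. Applying the residue theorem outside the cycle gives $\Upsilon_j[\log]=E_j(-B)=E_j(B)$.
\end{proof}

\section{Explicit formulas for the regularized determinant}\label{sec_det}

To turn \eqref{eq_main} into an expansion in $n$ we must expand $\tr P_nL$. Let $\beta_0=1$, $\beta_1=\frac12$, $\beta_2=\frac16,\dots$ be the Bernoulli numbers, $\gamma$ the Euler constant, and $\psi:=\Gamma'/\Gamma$. For $G\in\Psi^0$ let $\tr_\psi G$ be the finite part at $s=0$ of the meromorphic continuation of $\tr(Ge^{-s\psi(A)})$. For $j\neq d$ put
$$
F_j(G):=\frac1{d-j}\sum_{l=0}^j\binom{d-1-l}{j-l}\beta_{j-l}\,R_l(G).
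$$

\begin{proposition}\label{prop_trace}
For every $G\in\Psi^0$, as $n\to\infty$,
$$
\tr P_nG\sim R_d(G)\log n+\tr_\psi G+\sum_{j\geq0,\ j\neq d}n^{d-j}F_j(G).
$$
\end{proposition}

\begin{proof}
Sum the expansion of Lemma~\ref{lem_CdV} over $k\leq n$. The Euler--Maclaurin formula gives the stated nonconstant terms. For an integer $r\geq0$ the polynomial $\sum_{k=1}^nk^r$ has no constant term. The constant term of $\tr P_nG$ is therefore
\begin{equation}\label{eq_const}
\gamma R_d(G)+\sum_{k=1}^\infty\Big(\tr(\pi_kG)-\sum_{l=0}^dk^{d-1-l}R_l(G)\Big),
\end{equation}
where the summand is $O(k^{-2})$. To identify this with $\tr_\psi G$, it suffices to show that the finite part of $\sum_kk^re^{-s\psi(k)}$ is $\gamma$ for $r=-1$ and $0$ for $r\geq0$. Stirling's series $\psi(k)\sim\log k+\sum_{j\geq0}\zeta(-j)k^{-j-1}$ gives, near $s=0$,
$$
\sum_kk^re^{-s\psi(k)}=\zeta(s-r)-s\sum_{j=0}^r\zeta(-j)\,\zeta(s-r+j+1)+O(s).
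$$
For $r=-1$ the finite part is $\gamma$. For $r\geq0$ the limit is $\zeta(-r)-\zeta(-r)=0$.
\end{proof}

\begin{corollary}\label{cor_det}
Let $B$ and $L$ be as in Theorem~\ref{thm_main}, and put $E_0:=0$. Then for $N\geq d$, as $n\to\infty$,
$$
\det P_nBP_n=n^{R_d(L)}\exp\Big(\sum_{\substack{0\leq j\leq N\\ j\neq d}}n^{d-j}\big(F_j(L)+E_j(B)\big)\Big)
\Big(\Det B+O(n^{d-N-1})\Big).
$$
Here the Szeg\H{o}--regularized determinant is
\begin{equation}\label{eq_Det}
\Det B=\det(Be^{-L})\,\exp\bigg(\tr_\psi L+\sum_{p+q<d}\,\sum_{k=1}^\infty
\frac{\Res\big(L^{(p)}_{-k}\,[\psi(A),L^{(q)}_k]\big)}{(p+q+1)(p+q+2)}\bigg).
\end{equation}
It does not depend on $L$, and it vanishes if and only if $B$ is not invertible.
\end{corollary}

\begin{proof}
For $k\geq1$ we have
$$
[\psi(A),Y_k]=Y_k\big(\psi(A+k)-\psi(A)\big)=Y_k\sum_{\nu=0}^{k-1}(A+\nu)^{-1}.
$$
So the double sum in \eqref{eq_Det} is $E_d(B)$, and the expansion follows from Theorem~\ref{thm_main} and Proposition~\ref{prop_trace}. The Fredholm determinant vanishes exactly when $B$ is not invertible.

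Let $B$ be invertible and compare two choices of $L$. We get integers $m_n$ with $2\pi im_n=u(n)+c\log n+c_0+o(1)$, where $u$ is a polynomial of degree at most $d$, $u(0)=0$, and $e^{c_0}$ is the ratio of the two values of $\Det B$. The differences of order $d+1$ of $m_n$ tend to zero, hence eventually vanish. So $m_n$ is eventually an integer valued polynomial, and $c_0\in2\pi i\Z$.
\end{proof}

\begin{remark}
In \cite[Section~2]{G1} the constant term is given for $d=1,2$, for $B$ near $I$, and under the extra assumption $\sum_l|R_l(\log B)|<\infty$. A compact formula is asked for there, and the appearance of $\Gamma'/\Gamma$ is anticipated. Also, by \eqref{eq_const}, the finite part of $\tr(LA^{-s})$ at $s=0$ exceeds $\tr_\psi L$ by $\sum_{r=0}^{d-1}\zeta(-r)R_{d-1-r}(L)$. Hence for $B=e^L$ the local difference of \cite{FG} equals
$$
E_d(B)-\sum_{r=0}^{d-1}\zeta(-r)R_{d-1-r}(L).
$$
\end{remark}

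\begin{remark}
On the round $\Sph^2$ let $P_n$ project on the spherical harmonics of degree less than $n$, so that $\alpha=-2$. For every complex valued $\ell\in C^\infty(\Sph^2)$, $\tr P_n\ell$ is $n^2$ times the mean of $\ell$. The regularized determinant of multiplication by $e^\ell$ is therefore
$$
\Det e^\ell=\exp\Big(\frac1{12}\int_{S^*\Sph^2}\{\ell,\widetilde\ell\,\}\,|D|\ell\,dxd\xi\Big).
$$
\end{remark}

The remaining elliptic operators behave differently.

\begin{proposition}\label{prop_wind}
Let $B\in\Psi^0(\Sph^1)$ be elliptic and assume that \eqref{eq_H} fails. Then the least singular value of $P_nBP_n$ is $O(n^{-\infty})$, and
$$
\det P_nBP_n=O(n^{-\infty})\exp\Big(n\int_{S^*\Sph^1}\log|b_0|\,dxd\xi\Big).
$$
\end{proposition}

\begin{proof}
After reflecting $x$ and passing to $B^*$ if necessary, $b(x):=b_0(x,1)$ has winding number $w>0$. Write $b=e^{g_+}e^{iwx}e^{g_-}$, where $g_+$ has only positive and $g_-$ only nonpositive frequencies. Let $\Pi$ project on the nonpositive frequencies. On $\Pi C^\infty(\Sph^1)$ we have $\Pi b=(\Pi e^{g_+})(\Pi e^{iwx})e^{g_-}$, and the outer factors are invertible. So $\Pi b$ is onto and has a nontrivial kernel.

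For smooth $v$ we have $e^{-inx}P_ne^{inx}v=\Pi v+O(n^{-\infty})$ and $e^{-inx}Be^{inx}v\sim\sum n^{-l}\cD_lv$, where the $\cD_l$ are differential operators and $\cD_0=b$. Choose $v_0\neq0$ in the kernel of $\Pi b$, and solve $\Pi bv_l=-\sum_{r=1}^l\Pi\cD_rv_{l-r}$ successively. Then $P_nBP_n$ maps $e^{inx}\sum_{l<N}n^{-l}v_l$ to a function of norm $O(n^{-N})$. This proves the first assertion.

Let $C$ be the sum of $B^*B$ and the projection on $\ker B$. It is positive and invertible, and $(P_nBP_n)^*(P_nBP_n)\leq P_nCP_n$. Comparing the eigenvalues one by one, and using the first assertion for the least one, we get $|\det P_nBP_n|^2=O(n^{-\infty})\det P_nCP_n$. Now apply Corollary~\ref{cor_det} to $C$.
\end{proof}

\section{Triangular factorization and the Toda flow}\label{sec_toda}

The following statement takes the place of the combinatorial identities used in \cite{GO2,G2}. An exact triangular factorization of $B$ need not exist, since $\det P_nBP_n$ may vanish for some $n$. We therefore truncate the Toda series and allow a trace class perturbation of $I$ between the triangular factors.

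\begin{theorem}\label{thm_toda}
Let $L\in\Psi^0$, $B-e^L\in\Psi^{-\infty}$ and $N\geq d$. Then
$$
\det P_nBP_n=\exp\Big(\sum_{m=0}^N\frac{\tr P_nL^{(m)}}{m+1}\Big)\Big(\det(Be^{-L})+O(n^{d-N-1})\Big),
$$
uniformly for $L$ and $B-e^L$ in bounded sets. If $B$ is invertible, then $(P_nBP_n)^{-1}$ exists and is uniformly bounded for large $n$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of operators bounded both on $L^2(M)$ and on $H^{N+1}(M)$. Let $\cI$ be its two-sided ideal of operators bounded from $L^2$ to $H^{N+1}$. The inclusions $\Psi^0\subset\mathcal A$ and $\Psi^{-N-1}\subset\cI$ are continuous. Since $N\geq d$, every $K\in\cI$ is of trace class, and
\begin{equation}\label{eq_tail}
\|Q_nK\|_1\leq\|Q_nA^{-N-1}\|_1\,\|A^{N+1}K\|\leq Cn^{d-N-1}\|K\|_{\cI}.
\end{equation}

Put $\Lambda(t):=\sum_{m=0}^Nt^mL^{(m)}$, $0\leq t\leq1$. By \eqref{eq_rec},
$$
\cR:=[\Lambda,\Lambda_+]-\dot\Lambda=\sum_{p,q\leq N,\ p+q\geq N}t^{p+q}\big[L^{(p)},L^{(q)}_+\big]\in\Psi^{-N-1}.
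$$
By Lemma~\ref{lem_omega}, $\tr P_n\cR=O(n^{d-N-1})$. Hence $\tr\cR=0$.

Define invertible $U(t),V(t)\in\mathcal A$ by the linear equations
$$
\dot U=U\Lambda_+,\qquad\dot V=(\Lambda-\Lambda_+)V,\qquad U(0)=V(0)=I.
$$
Since $P_n\Lambda_+Q_n=0$ and $Q_n(\Lambda-\Lambda_+)P_n=0$, we have
\begin{equation}\label{eq_triang}
P_nU=P_nUP_n,\qquad VP_n=P_nVP_n.
\end{equation}
Thus $P_nUP_n$ and $P_nVP_n$ solve the compressed equations, and Liouville's formula gives
\begin{equation}\label{eq_Liou}
\det P_nU(1)P_n\cdot\det P_nV(1)P_n=\exp\int_0^1\tr P_n\Lambda(t)\,dt.
\end{equation}

Next, $\frac d{dt}(U\Lambda U^{-1})=-U\cR U^{-1}$. Therefore $U\Lambda U^{-1}=L-S(t)$, where $S(t)\in\cI$ and $\tr S(t)=0$. It follows that $\frac d{dt}(UV)=U\Lambda V=(L-S)UV$. The operator $W:=e^{-tL}UV$ then satisfies
$$
\dot W=-e^{-tL}Se^{tL}\,W,\qquad W(0)=I.
$$
Hence $W^{\pm1}\in I+\cI$ and $\det W=1$.

From now on $t=1$. Put $Z:=U^{-1}BV^{-1}$. The identity
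$$
UZU^{-1}=(Be^{-L})(e^LW^{-1}e^{-L})
$$
shows that $Z=I+K$ with $K\in\cI$, and that $\det Z=\det(Be^{-L})$. By \eqref{eq_triang},
\begin{equation}\label{eq_fact}
P_nBP_n=(P_nUP_n)(P_nZP_n)(P_nVP_n).
\end{equation}
Now $\det P_nZP_n=\det(I+P_nK)$, and the Fredholm determinant is Lipschitz on bounded sets of the trace class \cite[Theorem~3.4]{Si}. By \eqref{eq_tail}, $\det P_nZP_n=\det Z+O(n^{d-N-1})$. Together with \eqref{eq_Liou} and \eqref{eq_fact} this is the asserted formula. Gronwall's inequality bounds $\|K\|_{\cI}$ uniformly for $L$ and $B-e^L$ in bounded sets.

If $B$ is invertible, so is $Z$, and $I+P_nKP_n\to Z$ in norm. The outer factors in \eqref{eq_fact} have the inverses $P_nU^{-1}P_n$ and $P_nV^{-1}P_n$. The last assertion follows.
\end{proof}

\section{General test functions}\label{sec_f}

\begin{proof}[Proof of Theorem~\ref{thm_f}{\rm(i)}]
Let $z_0\in\Omega$ and let $L$ be a logarithm of $z_0-B$. For $z$ near $z_0$ put $L_z:=L+\log(I+(z-z_0)e^{-L})$. This is an analytic family in $\Psi^0$, with $e^{L_z}=e^L+z-z_0$ and $\partial_zL_z=e^{-L_z}$. In particular $z-B-e^{L_z}$ is a fixed smoothing operator, and $E_j(z-B)$ is analytic.

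Theorem~\ref{thm_main} applies to $z-B$ uniformly near $z_0$. So $\det P_n(z-B)P_n\neq0$ there for large $n$, and the assertion on the spectra follows by compactness. The operator $(z-B)^{-1}-e^{-L_z}$ is smoothing, whence
\begin{align*}
\partial_z\log\det\big((z-B)e^{-L_z}\big)&=\tr\big((z-B)^{-1}-e^{-L_z}\big)\\
&=\tr P_n(z-B)^{-1}-\partial_z\tr P_nL_z+O(n^{-\infty}).
\end{align*}
Take the logarithmic derivative of \eqref{eq_main}, using Cauchy's estimate for the remainder. We obtain, locally uniformly in $\Omega$,
$$
\tr(z-P_nBP_n)^{-1}-\tr P_n(z-B)^{-1}\sim\sum_{j\geq1}n^{d-j}\,\partial_zE_j(z-B).
$$
Multiply by $f(z)/2\pi i$ and integrate by parts over the cycle.
\end{proof}

For the rest of the section $B$ is self-adjoint, $\tau\in\R$ and $T:=1+|\tau|$. We shall make \eqref{eq_f} uniform for $f_\tau(x):=e^{i\tau x}$. The constants $C$ are independent of $\tau$ and of the integers $n,m,\nu$.

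On $L^2(M;\ell^2(\Z))$ consider the bounded self-adjoint operators $\cB:=(B_{\nu-\mu})_{\mu,\nu\in\Z}$ and $\cB':=\Pi\cB\Pi$, where $\Pi$ now projects on the components with $\mu\geq0$. The isometry $J_nu:=(\pi_{n-\mu}u)_{\mu\in\Z}$ satisfies $\cB J_n=J_nB$ and $\Pi J_n=J_nP_n$. On the range of $\pi_{n-\nu}$ it acts by $J_nu=u\otimes e_\nu$, where $e_\nu$ is the standard basis of $\ell^2(\Z)$. Hence
\begin{equation}\label{eq_lift}
\cE_n[f_\tau]=\sum_{\nu=0}^{n-1}\tr(\pi_{n-\nu}H_\nu),\qquad H_\nu:=\big(e^{i\tau\cB'}-e^{i\tau\cB}\big)_{\nu\nu}.
\end{equation}
The operators $H_\nu$ do not depend on $n$. We need their decay in $\nu$, and a version of Lemma~\ref{lem_CdV} with explicit dependence on $T$.

\begin{lemma}\label{lem_decay}
For every $r\in\N$ and all $\nu\geq0$, $\|H_\nu\|\leq C_r(1+\nu/T)^{-r}$.
\end{lemma}

\begin{proof}
We may assume $\nu\geq T$. Let $\cN$ multiply the $\mu$th component by $\mu$, and let $\iota u:=u\otimes e_\nu$. All the commutators $\ad_{\cN}^j\cB$ are bounded, so Duhamel's formula gives $\|\ad_{\cN}^re^{it\cB}\|\leq CT^r$ for $|t|\leq T$. As $(\cN-\nu)\iota=0$, it follows that
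$$
\big\|(1+|\cN-\nu|)^re^{it\cB}\iota\big\|\leq CT^r .
$$
Take $\vartheta\in C_0^\infty(0,2)$ equal to $1$ near $1$, and put $\Xi:=\vartheta(\cN/\nu)$. The $(\mu,\mu')$ entry of $\Xi\cB-\cB'\Xi$ is zero for $\mu<0$, and is $(\vartheta(\mu/\nu)-\vartheta(\mu'/\nu))B_{\mu'-\mu}$ for $\mu\geq0$. Since $|\vartheta'(x)|\leq C|x-1|^r$,
$$
|\vartheta(\mu/\nu)-\vartheta(\mu'/\nu)|\leq C\nu^{-r-1}|\mu-\mu'|^{r+1}(1+|\mu'-\nu|)^r.
$$
By Schur's test, $\|(\Xi\cB-\cB'\Xi)(1+|\cN-\nu|)^{-r}\|\leq C\nu^{-r-1}$. The $(\nu,\nu)$ entry of
$$
\Xi e^{i\tau\cB}-e^{i\tau\cB'}\Xi=i\int_0^\tau e^{i(\tau-t)\cB'}(\Xi\cB-\cB'\Xi)e^{it\cB}\,dt
$$
is $-H_\nu$. Therefore $\|H_\nu\|\leq C(T/\nu)^{r+1}$.
\end{proof}

\begin{lemma}\label{lem_wkb}
Let $\cC$ be $\cB$ or $\cB'$. There are numbers $c_l(\nu,\tau)$ such that for all $N,m\in\N$,
$$
\Big|m^{1-d}\tr\big(\pi_m(e^{i\tau\cC})_{\nu\nu}\big)-\sum_{l<N}c_l(\nu,\tau)\,m^{-l}\Big|\leq C_N(T^2/m)^N.
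$$
\end{lemma}

\begin{proof}
We identify Hilbert--Schmidt operators with their kernels. Norms and inner products are those of $L^2(M\times M)$ unless indicated otherwise. Let $\phi(x,y)$ be the Riemannian distance. Fix $\varepsilon>0$ with $3\varepsilon$ less than the injectivity radius, and put $\cK:=\{\varepsilon\leq\phi\leq2\varepsilon\}$. For $\chi\in C^\infty(\R/2\pi\Z)$ set
$$
K_\chi:=\int_0^{2\pi}\chi(t)e^{it(m-A)}\,dt .
$$
The bound on the ranks of the $\pi_k$ gives $\|K_\chi\|+\|\pi_m\|=O(m^{(d-1)/2})$.

The kernel of $e^{-itA}$ is a classical Lagrangian distribution of order $-1/4$ associated with the geodesic flow \cite[Theorem~1.1]{DG}. For $0<t<3\varepsilon$ it is therefore, up to a smooth function, $\int_0^\infty e^{i\lambda(\phi-t)}q(t,x,y,\lambda)\,d\lambda$, with $q$ a classical symbol of order $(d-1)/2$. If $\chi\in C_0^\infty(0,3\varepsilon)$, stationary phase in $(t,\lambda)$ yields the well known uniform expansion (compare \cite[Lemma~5.1.3]{So})
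\begin{equation}\label{eq_K}
K_\chi(x,y)=m^{(d-1)/2}e^{im\phi}\Big(\sum_{l<N}m^{-l}\kappa_l^\chi(x,y)+O(m^{-N})\Big).
\end{equation}
Here the $\kappa_l^\chi$ are smooth and supported where $\phi\in\operatorname{supp}\chi$.

{\em Step 1: conjugation by $e^{im\phi}$.} Let $G\in\Psi^0$ act in the variable $x$. We claim that for smooth $v$ supported in $\cK$,
\begin{equation}\label{eq_conj}
\Big\|e^{-im\phi}G(e^{im\phi}v)-\sum_{l<N}m^{-l}\cD_lv\Big\|\leq Cm^{-N}\|v\|_{H^N}.
\end{equation}
Here $\cD_l$ is a differential operator of order at most $l$ whose coefficients vanish where $(x,d_x\phi)\notin\WF(G)$, and $\cD_0=\sigma_0(G)(x,d_x\phi)$. The constant and the derivatives of the coefficients are bounded by seminorms of $G$.

By a partition of unity we may work in coordinates $x$, depending smoothly on $y$, in which $\phi=x_1$. The part of $G$ which maps out of the coordinate patch has a smooth kernel. It contributes $O(m^{-N}\|v\|_{H^N})$, by integration by parts in $x_1$. The rest has a symbol $g(x,\xi)$ compactly supported in $x$, and conjugation replaces this by $g(x,\xi+m\,dx_1)$. There are polynomials $p_l(x,\xi)$ of degree at most $l$ in $\xi$ such that for every $\beta$
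$$
\Big|\partial_x^\beta\Big(g(x,\xi+m\,dx_1)-\sum_{l<N}m^{-l}p_l(x,\xi)\Big)\Big|\leq C_\beta m^{-N}(1+|\xi|)^N.
$$
For $|\xi|\leq m/2$ this follows from Taylor's formula and the homogeneous expansion of $g$. For $|\xi|>m/2$ each term satisfies the bound separately. A symbol with compact support in $x$ and bounded $x$-derivatives defines a bounded operator on $L^2$, as one sees by writing it as a Fourier integral in $x$. This proves \eqref{eq_conj}.

We have $\cC=\sum_kB_k\otimes S_k$, where the $S_k$ are shifts or truncated shifts. Summing over $k$ gives \eqref{eq_conj} for $\cC$ and $\ell^2$-valued $v$. In that case $\cD_0$ is multiplication by a smooth function whose values are bounded self-adjoint operators on $\ell^2$.

{\em Step 2: pairing with $\pi_m$.} Take $\theta\in C_0^\infty(0,3\varepsilon)$ equal to $1$ near $[\varepsilon,2\varepsilon]$. We claim that for scalar $v$ supported in $\cK$,
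\begin{equation}\label{eq_pair}
2\pi\,m^{-(d-1)/2}\langle e^{im\phi}v,\pi_m\rangle=\sum_{l<N}m^{-l}\langle v,\kappa_l^\theta\rangle+O(m^{-N}\|v\|_{H^N}).
\end{equation}
Write $X:=e^{im\phi}v$. Since $2\pi\,\pi_m=K_\theta+K_{1-\theta}$, by \eqref{eq_K} it suffices to estimate $\langle X,K_{1-\theta}\rangle$.

As $2\pi$ is the least period of every geodesic, the compact sets
$$
\Gamma_1:=\{(\Theta^t\rho,\rho):t\in[\varepsilon,2\varepsilon]\},\qquad
\Gamma_2:=\{(\Theta^t\rho,\rho):t\in\operatorname{supp}(1-\theta)\}
$$
in $S^*M\times S^*M$ are disjoint. Write $I$ as a finite sum of operators $\Phi\in\Psi^0$ with wave front sets so small that no product $\WF(\Phi)\times\WF(\Phi')$ meets both $\Gamma_1$ and $\Gamma_2$. Consider one term $\langle\Phi X\Phi',K_{1-\theta}\rangle$.

If the product misses $\Gamma_2$, then by Egorov's theorem $\Phi^*e^{-itA}(\Phi')^*$ is a smooth family of smoothing operators near $\operatorname{supp}(1-\theta)$. Integration by parts in $t$ gives $\|\Phi^*K_{1-\theta}(\Phi')^*\|=O(m^{-\infty})$.

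If the product misses $\Gamma_1$, apply \eqref{eq_conj} to the transpose of $\Phi'$ in the variable $y$. Then apply it with $N-l$ terms to $\Phi$ acting on the $l$th resulting term. All the main terms vanish, because $((x,d_x\phi),(y,-d_y\phi))\in\Gamma_1$ on $\cK$. Thus $\|\Phi X\Phi'\|\leq Cm^{-N}\|v\|_{H^N}$. This proves \eqref{eq_pair}.

{\em Step 3: transport equations.} Take $\chi\in C_0^\infty(\varepsilon,2\varepsilon)$ with $\int\chi=1$. Then $K_\chi\pi_m=\pi_m$, so
\begin{equation}\label{eq_trpair}
\tr\big(\pi_m(e^{i\tau\cC})_{\nu\nu}\big)=\big\langle e^{i\tau\cC}(K_\chi\otimes e_\nu),\,\pi_m\otimes e_\nu\big\rangle.
\end{equation}
With the operators $\cD_r$ belonging to $\cC$, define functions supported in $\cK$ by
$$
v_l(\tau):=e^{i\tau\cD_0}(\kappa_l^\chi\otimes e_\nu)+i\int_0^\tau e^{i(\tau-t)\cD_0}\sum_{r=1}^l\cD_rv_{l-r}(t)\,dt.
$$
The function $e^{i\tau\cD_0}$ is unitary valued, so its derivatives of order $k$ in $(x,y)$ are $O(T^k)$. By induction on $l$,
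$$
\|v_l(\tau)\|_{H^k}\leq CT^{2l+k}\qquad\text{for all }k,
$$
since the integrand is $O(T^{2l-1+k})$ in $H^k$. By \eqref{eq_conj},
$$
\Big\|(\partial_\tau-i\cC)\Big(e^{im\phi}\sum_{l<N}m^{-l}v_l\Big)\Big\|\leq Cm^{-N}\sum_{l<N}\|v_l\|_{H^{N-l}}\leq Cm^{-N}T^{2N-1}.
$$
As $e^{i\tau\cC}$ is unitary, Duhamel's formula and \eqref{eq_K} give
$$
\Big\|m^{-(d-1)/2}e^{i\tau\cC}(K_\chi\otimes e_\nu)-e^{im\phi}\sum_{l<N}m^{-l}v_l(\tau)\Big\|\leq Cm^{-N}T^{2N}.
$$
Insert this in \eqref{eq_trpair}, and apply \eqref{eq_pair} with $N-l$ terms to the $\nu$th component of $v_l$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_f}{\rm(ii)}]
Put $\varphi(m):=m^{1-d}\tr(\pi_mH_\nu)$. Let $\gamma_l=\gamma_l(\nu,\tau)$ be the coefficients of its expansion given by Lemma~\ref{lem_wkb}. We first combine the two lemmas: for all $N\geq0$ and $r\in\N$, with $\eta:=(1+\nu/T)^{-r}$,
\begin{equation}\label{eq_both}
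\Big|\varphi(m)-\sum_{l<N}\gamma_lm^{-l}\Big|\leq C\eta\,(T^2/m)^N,\qquad|\gamma_N|\leq C\eta\,T^{2N}.
\end{equation}
The second bound follows from the first as $m\to\infty$, and the first for $N=0$ follows from Lemma~\ref{lem_decay}.

Let $N\geq1$ and $m_0:=\lceil T^2/\eta\rceil$. By Lemma~\ref{lem_decay}, $|\varphi(m)|\leq C\eta^{2N}$ for all $m$. By Lemma~\ref{lem_wkb}, the remainder after $2N$ terms is at most $C\eta^{2N}(m_0/m)^{2N}$. Take $m=m_0,2m_0,\dots,2Nm_0$ and invert a fixed Vandermonde matrix. This gives $|\gamma_l|\leq C\eta^{2N}m_0^l$ for $l<2N$. Hence the remainder after $N$ terms is at most $C\eta^{2N}(m_0/m)^N$: for $m\geq m_0$ use the expansion with $2N$ terms, and for $m<m_0$ estimate $\varphi(m)$ and the $N$ terms separately. Since $m_0\leq2T^2/\eta$, \eqref{eq_both} follows.

Now use \eqref{eq_both} in \eqref{eq_lift}, with $m=n-\nu$ and $r=N+2$. Note that
$$
\sum_{\nu\geq0}\nu^k\eta\leq CT^{k+1},\qquad 0\leq k\leq N.
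$$
For $\nu\leq n/2$ expand $(n-\nu)^{d-1-l}$ in powers of $n$, with the remainder $O(\nu^{N-l}n^{d-1-N})$. The terms with $\nu>n/2$, both in \eqref{eq_lift} and in the resulting coefficients, are estimated using $1\leq2\nu/n$. All the errors together are at most
$$
Cn^{d-N-1}\sum_{l=0}^NT^{2l}\sum_{\nu\geq0}\nu^{N-l}\eta\leq Cn^{d-N-1}T^{2N+1}.
$$
By part (i) the coefficients obtained must be the $\Upsilon_j[f_\tau]$. So for every $N\geq0$ the remainder $\rho_N(\tau):=\cE_n[f_\tau]-\sum_{j=1}^Nn^{d-j}\Upsilon_j[f_\tau]$ satisfies $|\rho_N|\leq Cn^{d-N-1}T^{2N+1}$. Letting $n\to\infty$ in the bound for $\rho_{j-1}$ gives $|\Upsilon_j[f_\tau]|\leq CT^{2j-1}$. Since also $\rho_N=\rho_{N-1}-n^{d-N}\Upsilon_N[f_\tau]$, we arrive at
\begin{equation}\label{eq_rho}
|\rho_N(\tau)|\leq Cn^{d-N}\,T^{2N-1}\min(1,T^2/n),\qquad N\geq1.
\end{equation}

Let $f\in H^s_{\rm loc}(\R)$, $s>2N-\frac12$. Multiplying $f$ by a fixed cutoff equal to $1$ near $[-\|B\|,\|B\|]$ does not change $\cE_n[f]$. We may therefore write $f=\int g(\tau)f_\tau\,d\tau$ with $T^sg\in L^2(\R)$. For $j\leq N$ the integral $\Upsilon_j[f]:=\int g(\tau)\Upsilon_j[f_\tau]\,d\tau$ converges and is continuous in $f$. By \eqref{eq_rho} and the Cauchy--Schwarz inequality, the remainder in \eqref{eq_f} is at most
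$$
Cn^{d-N}\,\|T^sg\|_{L^2}\Big(\int_\R T^{4N-2-2s}\min(1,T^4/n^2)\,d\tau\Big)^{1/2}.
$$
This is $O(n^{d-N-1})$ for $s>2N+\frac32$, and $O(n^{d-s/2-1/4})$ for $s<2N+\frac32$. For entire $f$ the two definitions of $\Upsilon_j[f]$ agree, since asymptotic coefficients are unique.
\end{proof}

\begin{thebibliography}{GO2}

\bibitem[BH]{BH} E.~Basor and J.~W.~Helton, {\em A new proof of the Szeg\H{o} limit theorem and new results for Toeplitz operators with discontinuous symbol}, J. Operator Theory {\bf 3} (1980), 23--39.

\bibitem[BD]{BD} N.~Bradinoff and M.~Duits, {\em On Toeplitz determinants and CUE linear statistics with slow Fourier decay}, arXiv:2608.13182.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, {\em Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. {\bf 54} (1979), 508--522.

\bibitem[DG]{DG} J.~J.~Duistermaat and V.~Guillemin, {\em The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. {\bf 29} (1975), 39--79.

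\bibitem[EGK]{EGK} K.~Ebrahimi-Fard, L.~Guo and D.~Kreimer, {\em Spitzer's identity and the algebraic Birkhoff decomposition in pQFT}, arXiv:hep-th/0407082.

\bibitem[FM]{FM} M.~Fagotti and V.~Mari\'c, {\em Asymptotic behaviour of determinants through the expansion of the Moyal star product}, arXiv:2406.12781.

\bibitem[FG]{FG} L.~Friedlander and V.~Guillemin, {\em Determinants of zeroth order operators}, J. Differential Geom. {\bf 78} (2008), 1--12.

\bibitem[G1]{G1} D.~Gioev, {\em Lower order terms in Szeg\"o theorems on Zoll manifolds}, arXiv:math/0212273.

\bibitem[G2]{G2} D.~Gioev, {\em Lower order terms in Szeg\"o type limit theorems on Zoll manifolds}, arXiv:math/0212275.

\bibitem[GO1]{GO1} V.~Guillemin and K.~Okikiolu, {\em Szeg\"o theorems for Zoll operators}, Math. Res. Lett. {\bf 3} (1996), 449--452.

\bibitem[GO2]{GO2} V.~Guillemin and K.~Okikiolu, {\em Spectral asymptotics of Toeplitz operators on Zoll manifolds}, J. Funct. Anal. {\bf 146} (1997), 496--516.

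\bibitem[LRS]{LRS} A.~Laptev, D.~Robert and Yu.~Safarov, {\em Remarks on the paper of V.~Guillemin and K.~Okikiolu: ``Subprincipal terms in Szeg\"o estimates''}, Math. Res. Lett. {\bf 5} (1998), 57--61.

\bibitem[O]{O} K.~Okikiolu, {\em The analogue of the strong Szeg\"o limit theorem on the $2$- and $3$-dimensional spheres}, J. Amer. Math. Soc. {\bf 9} (1996), 345--372.

\bibitem[Si]{Si} B.~Simon, {\em Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem[So]{So} C.~D.~Sogge, {\em Fourier integrals in classical analysis}, Cambridge Univ. Press, 1993.

\bibitem[Sy]{Sy} W.~W.~Symes, {\em The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Physica D {\bf 4} (1982), 275--280.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, {\em On certain Hermitian forms associated with the Fourier series of a positive function}, Comm. S\'em. Math. Univ. Lund, Tome Suppl\'ementaire (1952), 228--238.

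\end{thebibliography}

\end{document}
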